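\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\sn}{\mathbb{S}^n}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ve}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\bw}{\overline{w}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Index}{Index}

\begin{document}

\title{A short proof of compactness and of the degree formula for prescribed
fractional $Q$-curvature on $\mathbb{S}^n$, $n=2\sigma+2$}
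\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the compactness theorem and the degree-counting
formula of Li, Tang and Zhou for the prescribed $Q$-curvature equation of order
$2\sigma=n-2$ on $\sn$. Blow up is analyzed from the global maximum, using one
gradient estimate and one Pohozaev identity. The degree is computed by adding a
small constant to the equation, which makes the balance between bubbles a linear
system. The theory of isolated simple blow up points, subcritical approximation
and energy expansions are not needed. The proof covers every $n\ge4$, and it
corrects a sign in the degree formula for odd $n$.
\end{abstract}

\section{Introduction}

The Nirenberg problem is to find the functions on the standard sphere
$(\sn,g_0)$ that are scalar curvatures of conformal metrics. Existence without
symmetry was proved by Chang and Yang \cite{CY} for $n=2$ and by Bahri and Coron
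\cite{BC} for $n=3$. For a priori estimates in these dimensions see
\cite{CGY,SZ}. Higher dimensions were treated by Y.Y. Li \cite{Li1,Li2}. On
$\mathbb{S}^4$, where solutions can blow up at several points, he obtained an
optimal compactness theorem and a degree formula in terms of the least
eigenvalues of certain matrices.

The same question for the $Q$-curvature of order $2\sigma\in(0,n)$ leads to
\begin{equation}\label{main}
P_\sigma v=c(n,\sigma)Kv^{\frac{n+2\sigma}{n-2\sigma}},\quad v>0
\quad\text{on }\sn,
\end{equation}
where $c(n,\sigma)=\Gamma(\frac n2+\sigma)/\Gamma(\frac n2-\sigma)$ and
$P_\sigma$ multiplies the spherical harmonics of degree $\ell$ by
$\Gamma(\ell+\frac n2+\sigma)/\Gamma(\ell+\frac n2-\sigma)$. Djadli, Malchiodi
and Ould Ahmedou \cite{DMA} studied $\sigma=2$. Jin, Li and Xiong \cite{JLX}
wrote \eqref{main} as an integral equation and extended the blow up analysis of
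\cite{SZ,Li1} to all $\sigma$. On this basis Yan Li, Tang and Zhou \cite{LTZ}
carried the results for $\mathbb{S}^4$ over to $n=2\sigma+2\ge5$; see
\cite{LTWZ} for other flatness orders of $K$. Our purpose is to prove the
theorems of \cite{LTZ} in a simpler way. From now on
\[
n\ge4,\qquad 2\sigma=n-2,
\]
so the exponent in \eqref{main} is $n-1$.

We need some notation. Let $\mathscr{M}_K$ be the set of solutions
$v\in C^{2\sigma}(\sn)$ of \eqref{main}. Let $K\in C^2(\sn)$ be a positive Morse
function, $\mathscr{K}$ its critical set, and $i(q)$ the Morse index of $K$ at
$q$. For a nonempty set $S=\{q_1,\dots,q_k\}\subset\mathscr{K}$, put
$a_j=K(q_j)^{-1/(n-2)}$ and $a=(a_1,\dots,a_k)$, and define the symmetric matrix
$M=M(S)$ by
\begin{equation}\label{M}
M_{jj}=-a_j^n\Delta_{g_0}K(q_j),\qquad
M_{j\ell}=-\frac{n(n-1)a_ja_\ell}{1-\cos d(q_j,q_\ell)}\quad(j\ne\ell),
\end{equation}
where $d$ is the geodesic distance. Its least eigenvalue is written $\mu(M)$.

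Let $\mathscr{A}$ be the set of positive $C^2$ Morse functions with
$\mu(M(S))\ne0$ for every such $S$. This is the class $\mathscr{A}$ of
\cite{LTZ}: for $k=1$ the condition says that $\Delta_{g_0}K\ne0$ on
$\mathscr{K}$, and $\mu(M(S))<0$ holds automatically if $\Delta_{g_0}K>0$ at a
point of $S$. For $K\in\mathscr{A}$, let $\mathscr{S}$ be the family of nonempty
$S\subset\mathscr{K}$ with $\mu(M(S))>0$, and set
\begin{equation}\label{index}
\Index(K)=-1+\sum_{S\in\mathscr{S}}(-1)^{\sharp S-1+\sum_{q\in S}(n-i(q))}.
\end{equation}

The compactness theorem \cite[Theorem 1.1]{LTZ} reads as follows.

\begin{theorem}\label{thmA}
For every $K\in\mathscr{A}$ there are $\delta,C>0$, depending only on $K$, such
that if $\|\mathcal{K}-K\|_{C^2(\sn)}<\delta$ and
$v\in\mathscr{M}_{\mathcal{K}}$, then
\[
1/C<v<C\quad\text{and}\quad\|v\|_{C^{2\sigma,\alpha}(\sn)}<C
\quad\text{for all }\alpha\in(0,1).
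\]
\end{theorem}

For the degree formula \cite[Theorem 1.2]{LTZ}, put
\[
\mathscr{O}_R=\{v\in C^{2\sigma,\alpha}(\sn):\ 1/R<v<R,\
\|v\|_{C^{2\sigma,\alpha}}<R\}.
\]

\begin{theorem}\label{thmB}
Let $K\in\mathscr{A}$ and $\alpha\in(0,1)$. For all sufficiently large $R$, the
Leray--Schauder degree satisfies
\[
\deg_{C^{2\sigma,\alpha}}\big(v-P_\sigma^{-1}(c(n,\sigma)Kv^{n-1}),
\mathscr{O}_R,0\big)=\Index(K).
\]
In particular, \eqref{main} is solvable when $\Index(K)\ne0$.
\end{theorem}

\begin{remark}
The formula in the arXiv version of \cite{LTZ} has $i(q)$ where \eqref{index}
has $n-i(q)$. The two agree for even $n$. For odd $n$ the change is necessary.
Indeed, $K=2+\xi_{n+1}$ belongs to $\mathscr{A}$, and the Kazdan--Warner
identity shows that \eqref{main} has no solution (see \cite[Section 1.3]{JLX}).
Formula \eqref{index} gives $0$, whereas the formula with $i(q)$ gives
$-1+(-1)^n$. When $\mathscr{S}$ contains only singletons, our sign is the one in
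\cite[Corollary 1.1]{LTWZ}.
\end{remark}

The optimality statements \cite[Theorems 1.3 and 1.4]{LTZ} follow as well. Say
that $\{v_i\}$ \emph{concentrates at} $S$ if $v_i\to0$ locally uniformly outside
$S$, while its supremum over any neighborhood of any point of $S$ tends to
infinity.

\begin{corollary}\label{cor}
Let $K\in C^2(\sn)$ be a positive Morse function. If $K_i\to K$ in $C^2$,
$v_i\in\mathscr{M}_{K_i}$ and $\max v_i\to\infty$, then a subsequence
concentrates at a set $S\subset\mathscr{K}$ with $\mu(M(S))=0$. Every such set
$S$ arises in this way.
\end{corollary}

The proof in \cite{LTZ} follows \cite{Li2}. It takes from \cite{JLX} the theory
of isolated and isolated simple blow up points. It then lowers the exponent and
counts the blowing up subcritical solutions by expanding the energy and its
derivatives near sums of bubbles. We keep the idea of subtracting the blowing up
solutions of a perturbed equation from a known total, and make three changes.

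First, we start from the global maximum. The function $(v\max v)^{-1/2}$ is
uniformly Lipschitz. With the Pohozaev identity, this shows that a bubble of
height comparable to $\max v$ controls $v$ on a ball of fixed radius. Hence
$\max v\cdot\min v\le C$. This inequality excludes all lower bubbles, so clusters
and towers of bubbles never have to be studied.

Second, we keep the critical exponent and consider
\[
P_\sigma v=c(n,\sigma)(Kv^{n-1}+\tau),\qquad\tau\ge0.
\]
There is no solution for large $\tau$, and the total degree is $0$ for every
$\tau>0$. The scales of the bubbles solve a linear system with matrix $M(S)$.
The term $-1$ in \eqref{index} comes from the small solution $v\approx\tau$.

Third, the centers and scales of the bubbles are then known explicitly, so a
fixed affine substitution turns the blowing up solutions into fixed points in a
small ball independent of $\tau$. Their index is found by one homotopy, and the
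same Pohozaev identity shows that this homotopy is admissible. No reduced
equation has to be constructed.

Several ingredients come from earlier work. The use of the integral equation and
of its local Pohozaev identity follows \cite{JLX}, and the role of the sign of
the regular part is from \cite{SZ,Li1}. Working on the largest ball on which a
bubble controls the solution is a device used by Druet \cite{Dr}. Inequalities of
$\sup\times\inf$ type go back to Schoen; see \cite{CL}, and see \cite{QZ} for a
recent Pohozaev argument for the $p$-Laplacian. Our gradient estimate combines
the usual weighted maximum argument with the splitting of the potential in the
Harnack inequality of \cite{JLX}. It is related to Taliaferro's pointwise bounds
for differential inequalities \cite{Ta}. Adding a source to compute an index is
classical for subcritical problems \cite{FLN}, and bubbles produced by a small
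source were studied by Rey \cite{Rey}. The use of a nonnegative eigenvector of
$M$, and the deduction of Corollary \ref{cor} from a jump of the degree, follow
\cite{Li2,LTZ}.

Section \ref{sec2} describes blow up and proves Theorem \ref{thmA}. Section
\ref{sec3} proves Theorem \ref{thmB} and Corollary \ref{cor}. Appendix
\ref{appA} states what we quote: the Green function of $P_\sigma$, the Liouville
theorem for constant $K$, and standard properties of the fixed point index.
Appendix \ref{appB} contains a few elementary facts.

\section{Blow up behavior and compactness}\label{sec2}

Let $\cG=c(n,\sigma)P_\sigma^{-1}$, and let $\cI$ be the Riesz potential with the
same constant $\gamma=\gamma(n)>0$ (Proposition \ref{green}):
\[
\cG f(\xi)=\gamma\int_{\sn}\frac{f(\eta)}{|\xi-\eta|^2}\ud\eta,\qquad
\cG1=1,\qquad
\cI f(x)=\gamma\int_{\rn}\frac{f(y)}{|x-y|^2}\ud y .
\]
For $\tau\ge0$ we study
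\begin{equation}\label{eqv}
v=\tau+\cG(Kv^{n-1}),\qquad 0<v\in C(\sn).
\end{equation}
For $\tau=0$ this is equivalent to \eqref{main}, by Lemma \ref{reg}. Evaluating
\eqref{eqv} at a minimum point gives
\begin{equation}\label{minv}
\tau\le\min v\le(\min K)^{-1/(n-2)}.
\end{equation}

Let $F:\rn\to\sn$ be an inverse stereographic projection and
$U(x)=2/(1+|x|^2)$. Then $F^*g_0=U^2|\mathrm{d}x|^2$ and
\begin{equation}\label{chord}
|F(x)-F(y)|^2=U(x)U(y)|x-y|^2 .
\end{equation}
We use $F$ as a chart and omit it from the notation. Thus
$U\cG f=\cI(U^{n-1}f)$, and for $u=Uv$ equation \eqref{eqv} becomes
\begin{equation}\label{equ}
u=T_\tau u:=\tau U+\cI(Ku^{n-1}).
\end{equation}
Let $X=\{Uv:v\in C(\sn)\}$, with norm $\max|v|$, and let $X_+$ be the open cone
where $v>0$ on $\sn$. The space $X$ consists of the continuous functions $u$ for
which $|x|^2u(x)$ has a finite limit at infinity. The mutually inverse rescalings
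\[
u^{x,\ve}(y)=\ve u(x+\ve y),\qquad
u_{x,\ve}(y)=\ve^{-1}u\big((y-x)/\ve\big)
\]
are isomorphisms of $X$, preserve $X_+$, and commute with
$u\mapsto\cI(u^{n-1})$. The bubbles are the functions
$U_{z,s}(y)=2s/(s^2+|y-z|^2)$.

\subsection{Description of blow up}

In this subsection $K\in C^2(\sn)$ is a positive Morse function and $K_i\to K$ in
$C^2(\sn)$. We usually drop the index $i$ from all sequences except $K_i$. The
constants $c,C>0$ do not depend on $i$.

\begin{theorem}\label{blow}
Take a chart whose pole is not in $\mathscr{K}$. Let $v=v_i$ solve \eqref{eqv}
with $K_i$ and $\tau=\tau_i\ge0$, and suppose that $\ve:=1/\max v\to0$. Along a
subsequence there are a nonempty set $S=\{q_1,\dots,q_k\}\subset\mathscr{K}$,
points $x_j=x_{j,i}\to q_j$, and constants $s_j>0$ and $\theta\ge0$ such that:
\begin{enumerate}
\item[(i)] $u^{x_j,\ve}\to a_jU_{0,s_j}$ locally uniformly, and
$\nabla K_i(x_j)=o(\ve)$;
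\item[(ii)] $u\le C\sum_jU_{x_j,\ve}$ on $\rn$;
\item[(iii)] $\tau/\ve\to\theta$, and the numbers $\lambda_j=U(q_j)s_j$ satisfy
$M(S)\lambda=n(n-1)\theta a$.
\end{enumerate}
Moreover, $\mu(M(S))=0$ if $\theta=0$, and $\mu(M(S))>0$ if $\theta>0$.
\end{theorem}

We begin with the gradient estimate.

\begin{lemma}\label{grad}
Let $V=t+\cG f>0$ on $\sn$, where $t\ge0$ is a constant, $f$ is continuous, and
$0\le f\le\Lambda V^{n/2}$. Then $|\nabla V^{-1/2}|\le C(n,\Lambda)$.
\end{lemma}

\begin{proof}
Balls on $\sn$ refer to the distance of $\mathbb{R}^{n+1}$. Fix $\xi\in\sn$ and
put $r=\kappa V(\xi)^{-1/2}$, with $\kappa>0$ to be chosen. Then
$\gamma\int_{B_r(\xi)}f\le r^2V(\xi)=\kappa^2$.

Let $\eta$ maximize $(r-|\eta-\xi|)^2V(\eta)$ on $\overline{B_r(\xi)}$, and put
$2\rho=r-|\eta-\xi|>0$. On $B=B_\rho(\eta)\subset B_r(\xi)$ we have
$V\le4V(\eta)$. By \eqref{interp},
\[
\cG(\one_Bf)(\eta)\le C\kappa^{2-4/n}V(\eta)\le\tfrac12V(\eta)
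\]
if $\kappa=\kappa(n,\Lambda)$ is small. For $\zeta\notin B$ we have
$|\xi-\zeta|\le(r/\rho)|\eta-\zeta|$. Therefore
$V(\eta)\le\frac12V(\eta)+(r/\rho)^2V(\xi)$, that is,
$(2\rho)^2V(\eta)\le8r^2V(\xi)$. By the choice of $\eta$, it follows that
$V\le32V(\xi)$ on $B_{r/2}(\xi)$. Splitting the next integral at radius $r/2$,
we obtain
\[
|\nabla V(\xi)|\le2\gamma\int_{\sn}\frac{f(\zeta)}{|\xi-\zeta|^3}\ud\zeta
\le Cr^{n-3}V(\xi)^{n/2}+\frac4rV(\xi)\le CV(\xi)^{3/2}.\qedhere
\]
\end{proof}

Next comes the Pohozaev identity. Translations and dilations are treated together
through the $\mathbb{R}^n\times\mathbb{R}$-valued operator
\[
D\phi=(\nabla\phi,\ \phi+y\cdot\nabla\phi).
\]
We allow an extra term $g$ in the equation; it is zero until Section \ref{sec3}.
So consider a sequence
\begin{equation}\label{eqg}
u=\tau U+\cI(K_iu^{n-1})+g,\qquad u\in X_+,\quad\tau\ge0,\quad g\in C^1(\rn).
\end{equation}
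Given $x\in\rn$ and $\ve,L>0$, write
\begin{equation}\label{fh}
\tu=u^{x,\ve},\quad\tK=K_i(x+\ve\,\cdot),\quad f=\tK\tu^{n-1},\quad
h=\tau U^{x,\ve}+\cI(\one_{\rn\setminus B_L}f).
\end{equation}
Then $h>0$ and $\tu=\cI(\one_{B_L}f)+h+g^{x,\ve}$.

\begin{lemma}\label{poh}
Suppose that $x\to q\in\rn$, $L\to\infty$ and $\ve L\le1$, that $\tu\le CU$ on
$B_{2L}$, and that $\tu\to w$ pointwise. Put $p=\ve\nabla K_i(x)$ and
$H=\nabla^2K(q)$. Then
\begin{multline}\label{poheq}
\frac1n\int_{\rn}\big(p+\ve^2Hy,\ y\cdot(p+\ve^2Hy)\big)w^n
+\Big(0,\ h(0)K(q)\int_{\rn}w^{n-1}\Big)\\
+\int_{B_L}f\,D(g^{x,\ve})=o\big(|p|+h(0)+L^{-2}\big).
\end{multline}
\end{lemma}

\begin{proof}
The kernel $D_y|y-z|^{-2}=\big(2(z-y),\,|z|^2-|y|^2\big)|y-z|^{-4}$ is
antisymmetric in $(y,z)$ and integrable on $B_L\times B_L$. Hence
$\int_{B_L}f\,D\cI(\one_{B_L}f)=0$, and
\[
\int_{B_L}f\,D\tu=\int_{B_L}f\,Dh+\int_{B_L}f\,D(g^{x,\ve}).
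\]
Since $f\,D\tu=\frac1n\tK\big(\nabla(\tu^n),\operatorname{div}(y\tu^n)\big)$,
integration by parts turns the left side into
\[
-\frac1n\int_{B_L}(\nabla\tK,\ y\cdot\nabla\tK)\,\tu^n+O(L^{-n}).
\]
On $B_L$ the function $\ve^{-2}(\nabla\tK-p)$ is bounded by $C|y|$, and it tends
pointwise to $Hy$. As $(1+|y|^2)U^n$ is integrable, dominated convergence gives
the first term of \eqref{poheq}, with an error $o(|p|+\ve^2)$.

On $B_L$ we have
\[
|\nabla h|\le C\big(h(0)+L^{-n}\big)/L .
\]
Indeed, the term $\tau U^{x,\ve}$ contributes at most
$C\tau\ve^2\le Ch(0)/L$. The region $|z|\ge2L$, where $|y-z|\ge|z|/2$,
contributes at most $Ch(0)/L$. The region $L\le|z|<2L$, where
$f\le CL^{2-2n}$, contributes at most $CL^{-n-1}$. Thus
$|Dh-(0,h(0))|\le C(1+|y|)(h(0)+L^{-n})/L$ on $B_L$. Since $(1+|y|)U^{n-1}$ is
integrable for $n\ge4$, this gives the second term of \eqref{poheq}, with an
error $o(h(0)+L^{-n})$.
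\end{proof}

We record the form that \eqref{poheq} takes for several bubbles. For
$S=\{q_1,\dots,q_k\}\subset\mathscr{K}$ contained in the chart, $\theta\ge0$ and
$w\in X^k$, put $H_j=\nabla^2K(q_j)$, $m_j=K(q_j)\int_{\rn}w_j^{n-1}$, and
\[
\Phi_j^\theta(w)=\frac1n\int_{\rn}(H_jy,\ y\cdot H_jy)\,w_j^n
+m_j\Big(0,\ \theta U(q_j)+\sum_{\ell\ne j}\frac{\gamma m_\ell}{|q_j-q_\ell|^2}\Big).
\]
If $w_j=a_jU_{z_j,s_j}$ and $\lambda_j=U(q_j)s_j$ for all $j$, then
\begin{equation}\label{Phi}
\Phi_j^\theta(w)=\frac{|\sn|a_j^n}{n}(H_jz_j,\ z_j\cdot H_jz_j)
+\frac{|\sn|\lambda_j}{n(n-2)}\big(0,\ n(n-1)\theta a_j-(M\lambda)_j\big).
\end{equation}
To see this, insert the integrals \eqref{moments}, and use
$\operatorname{tr}H_j=U(q_j)^2\Delta_{g_0}K(q_j)$ together with
$U(q_j)U(q_\ell)|q_j-q_\ell|^2=2(1-\cos d(q_j,q_\ell))$, which is \eqref{chord}.

\begin{lemma}\label{multi}
Let $u$ satisfy \eqref{eqg}. Suppose that $\ve\to0$, $\tau/\ve\to\theta$,
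$x_j\to q_j$, $\nabla K_i(x_j)=o(\ve)$, $u\le C\sum_jU_{x_j,\ve}$, and
$u^{x_j,\ve}\to w_j\in X$ pointwise. Let $f_j$ be the function $f$ of \eqref{fh}
for $x=x_j$. Then, for a fixed small $r>0$,
\[
\ve^2\Phi_j^\theta(w)+\int_{B_{r/\ve}}f_j\,D(g^{x_j,\ve})=o(\ve^2).
\]
\end{lemma}

\begin{proof}
Choose $r\le1$ so that the balls $B_{3r}(q_j)$ are disjoint. Apply Lemma
\ref{poh} with $x=x_j$ and $L=r/\ve$. Here $p=o(\ve^2)$, and
\[
\frac{h(0)}{\ve^2}=\frac\tau\ve U(x_j)
+\frac\gamma\ve\int_{|z-x_j|\ge r}\frac{K_iu^{n-1}}{|z-x_j|^2}\ud z
\longrightarrow\theta U(q_j)+\sum_{\ell\ne j}\frac{\gamma m_\ell}{|q_j-q_\ell|^2}.
\]
For the limit, rescale each $B_r(x_\ell)$ and use dominated convergence. The
integral of $u^{n-1}$ outside these balls is $O(\ve^{n-1})$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{top}
Let $v$ and $\ve$ be as in Theorem \ref{blow}, and let $\xi_i\to q$ be points of
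$\sn$ with $v(\xi_i)\ge c/\ve$. Then $q\in\mathscr{K}$. In any chart whose pole
is not $q$ there are, along a subsequence, points $x\to q$ and constants $s,r>0$
such that
\[
u^{x,\ve}\to K(q)^{-\frac1{n-2}}U_{0,s}\ \text{ locally uniformly},\quad
u\le CU_{x,\ve}\ \text{ on }B_r(q),\quad\nabla K_i(x)=o(\ve).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the profile.} Since $v\le1/\ve$, we have
$K_iv^{n-1}/\ve\le C(v/\ve)^{n/2}$. By Lemma \ref{grad}, the functions
$(v/\ve)^{-1/2}$ are uniformly Lipschitz on $\sn$. Their minimum is $\ve$, so they
are also uniformly bounded. Since $|\nabla U^{-1/2}|\le1$ and
$|\mathrm{d}F|=U$, the functions $(u/\ve)^{-1/2}$ are uniformly Lipschitz on
$\rn$. Equivalently, for any center $x$, the function $\tu=u^{x,\ve}$ satisfies
\begin{equation}\label{lip}
|\nabla\tu^{-1/2}|\le C\quad\text{on }\rn.
\end{equation}

First take $x=\xi_i$. Then $\tu\le2$ and $\tu(0)\ge c$. By \eqref{lip}, a
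subsequence converges locally uniformly to a positive function $w$. By
\eqref{minv}, $\tau U^{x,\ve}\to0$. So for fixed $\rho$ the function
$w-K(q)\cI(\one_{B_\rho}w^{n-1})$ is the limit of the tails
$\cI(\one_{\rn\setminus B_\rho}f)$. These take values in $[0,2]$, and for
$|y|\le\rho/2$ their values at $y$ and at $0$ have ratio $1+O(|y|/\rho)$. Letting
$\rho\to\infty$, we find that $w-K(q)\cI(w^{n-1})$ is a nonnegative constant. The
constant is zero, since otherwise $\cI(w^{n-1})=\infty$. By Proposition
\ref{liou}, $w=K(q)^{-1/(n-2)}U_{z,s}$. Replacing $x$ by $x+\ve z$, we may assume
that $z=0$.

\emph{Step 2: the region controlled by the bubble.} Let $L$ be the largest number
in $(0,1/\ve]$ such that $\tu\le2w$ on $B_{2L}$. Then $L\to\infty$, and Lemma
\ref{poh} applies with $g=0$. As $w$ is radial, the two components of
\eqref{poheq} read
\[
p=o(|p|+h(0)+L^{-2}),\qquad h(0)=O(\ve^2)+o(|p|+h(0)+L^{-2}).
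\]
Since $\ve\le1/L$, it follows that
\begin{equation}\label{ph}
p=o(L^{-2}),\qquad h(0)\le C\ve^2+o(L^{-2}).
\end{equation}

Suppose that $\ve L\to0$ along a subsequence. Then $h(0)=o(L^{-2})$, and by
maximality $\tu(y^*)=2w(y^*)$ at some point with $|y^*|=2L$. By \eqref{lip},
$\tu\le CL^{-2}$ on a ball $B_{cL}(y^*)$, so this ball contributes $O(L^{-n})$ to
$h(y^*)$. Outside it, $|z|\le C|z-y^*|$. Also
$\tau U^{x,\ve}\le2\tau\ve\le Ch(0)$. Hence
\[
h(y^*)\le Ch(0)+CL^{-n}=o(w(y^*)).
\]
On the other hand, dominated convergence and \eqref{moments} give
\[
\lim|y^*|^2\,\cI(\one_{B_L}f)(y^*)=\gamma K(q)\int_{\rn}w^{n-1}
=\lim|y^*|^2w(y^*).
\]
Thus $\tu(y^*)=(1+o(1))w(y^*)$, a contradiction.

Therefore $\ve L\ge r$ for some $r>0$, which gives the bound on $B_r(q)$. Now
\eqref{ph} gives $\nabla K_i(x)=o(\ve)$, and in particular $q\in\mathscr{K}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
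Apply Lemma \ref{top} to maximum points of $v$, obtaining $q_1,x_1,s_1,r_1$. The
point $q_1$ is critical, so it lies in the given chart. Having found
$q_1,\dots,q_k$, put
\[
\Omega=\sn\setminus\bigcup_jB_{r_j}(q_j),\qquad N=\max_\Omega v .
\]
If $\ve N\not\to0$, pass to a subsequence and apply Lemma \ref{top} to points where
$N$ is attained. This yields a new critical point $q_{k+1}\in\Omega$. Since
$\mathscr{K}$ is finite, we reach a stage at which $\ve N\to0$. Then (i) holds.

Regard $\delta_j=U_{x_j,\ve}/U$ as a function on $\sn$. It satisfies
$\cG(\delta_j^{n-1})=\delta_j\ge c\ve$. Moreover $v\le C\delta_j$ in
$B_{r_j}(q_j)$, and $\delta_j\le C\ve$ outside this ball. Evaluating on
$\partial B_{r_1}(q_1)$ gives $\min v\le C\ve$. Since $|\xi-\eta|\le2$ on $\sn$,
equation \eqref{eqv} implies
\begin{equation}\label{mass}
\tau+\int_{\sn}v^{n-1}\le C\ve .
\end{equation}
By \eqref{eqv}, \eqref{mass} and \eqref{interp}, on $\Omega$ we have
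\[
v\le\tau+C\sum_j\delta_j+C\cG(\one_\Omega v^{n-1})
\le C\ve+C(\ve N)^{1-2/n}N .
\]
As $\ve N\to0$, we get $N\le C\ve\le C\delta_1$, and (ii) follows.

By \eqref{mass} we may assume that $\tau/\ve\to\theta<\infty$. Lemma \ref{multi}
with $g=0$ shows that \eqref{Phi}, with all $z_j=0$, vanishes. This is (iii). The
last assertion follows from Lemma \ref{matrix}(i).
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{secA}

Suppose that solutions are not uniformly bounded on any $C^2$ neighborhood of
$K$. Then Theorem \ref{blow}, with $\tau=0$, gives a set $S$ with
$\mu(M(S))=0$. This contradicts $K\in\mathscr{A}$.

So $v\le C$ when $\delta$ is small. Applying Lemma \ref{reg} repeatedly to
$v=\cG(\mathcal{K}v^{n-1})$ bounds $v$ in $C^1$, then in $C^2$, and then in
$C^{n-1}=C^{2\sigma+1}$. At a maximum point the equation gives
$\max v\ge(\max\mathcal{K})^{-1/(n-2)}$. With the $C^1$ bound, this yields
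$v\ge\frac\gamma4\int_{\sn}\mathcal{K}v^{n-1}\ge c$. \qed

\section{The degree formula and existence}\label{sec3}

Fix $K\in\mathscr{A}$ and a chart whose pole is not in $\mathscr{K}$. We identify
$v\in C(\sn)$ with $u=Uv\in X$. The map $T_\tau$ of \eqref{equ} is completely
continuous on $X$, by Lemma \ref{reg}. Its fixed point index is written $\ind$;
see Appendix \ref{appA}.

\subsection{The equation with a small source}

Let $S=\{q_1,\dots,q_k\}\in\mathscr{S}$. By Lemma \ref{matrix}(ii), the vector
$\overline\lambda=n(n-1)M(S)^{-1}a$ has positive entries. Define
$\bw\in X_+^k$ by
\[
\bw_j=a_jU_{0,\overline s_j},\qquad\overline s_j=\overline\lambda_j/U(q_j).
\]
Let $\Omega_j\subset\rn$ be the set of points at least as close to $q_j$ as to
the other points of $S$. These sets partition $\rn$ up to a null set. For
$\tau>0$ define $A_\tau:X^k\to X$, which assembles $k$ profiles, and
$E_\tau:X\to X^k$, which extracts them:
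\[
A_\tau w=\tau U+\sum_j(w_j)_{q_j,\tau},\qquad
(E_\tau u)_j=\big(\cI(\one_{\Omega_j}Ku^{n-1})\big)^{q_j,\tau}.
\]
Then $A_\tau E_\tau=T_\tau$. On $X^k$ we consider the completely continuous maps
\[
W_\tau=E_\tau A_\tau,\qquad(W_0w)_j=K(q_j)\cI(w_j^{n-1}).
\]
Note that $W_0\bw=\bw$. Finally, take an open ball $\cB\subset X^k$ centered at
$\bw$, independent of $\tau$ and with closure in $X_+^k$, and put
\[
\Sigma_\tau(S)=\{u\in X_+:E_\tau u\in\cB\}.
\]

\begin{lemma}\label{conv}
Let $\tau\to0$. Let $u\in X$ and $w\in X^k$ be sequences such that $w$ is
bounded, $|u|\le C\sum_jU_{q_j,\tau}$, and $u^{q_j,\tau}-w_j\to0$ pointwise for
each $j$. Then $E_\tau u-W_0w\to0$ in $X^k$. In particular, $W_\tau\to W_0$
uniformly on bounded sets.
\end{lemma}

\begin{proof}
On $\Omega_j$ we have $|u|\le CU_{q_j,\tau}$. Hence the $j$th component of
$E_\tau u-W_0w$ has the form $\cI(U^{n-1}\phi)=U\cG\phi$, where $\phi$ is
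uniformly bounded and tends to $0$ pointwise. By \eqref{interp}, $\cG\phi\to0$
uniformly. For the last assertion take $u=A_\tau w$, and note that
$\tau U\le CU_{q_1,\tau}$.
\end{proof}

Using Theorem \ref{thmA}, fix $R$ so large that $1/R<v<R$ for all
$v\in\mathscr{M}_K$ and $(n-1)R^{2-n}\max K\le\frac12$. Put
\[
\mathcal{U}_0=\{v\in C(\sn):0<v<1/R\},\qquad
\mathcal{U}_1=\{v\in C(\sn):1/R<v<R\}.
\]

\begin{proposition}\label{where}
For small $\tau>0$, every solution of \eqref{eqv} lies in exactly one of the sets
$\mathcal{U}_0$, $\mathcal{U}_1$ and $\Sigma_\tau(S)$, $S\in\mathscr{S}$.
\end{proposition}

\begin{proof}
Consider a sequence of solutions with $\tau\to0$. If it is bounded, a subsequence
converges uniformly to a nonnegative solution of $v=\cG(Kv^{n-1})$. The limit is
zero or belongs to $\mathscr{M}_K$. So this subsequence eventually lies in
$\mathcal{U}_0\cup\mathcal{U}_1$.

If the sequence is unbounded, apply Theorem \ref{blow} with $K_i=K$. Since
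$K\in\mathscr{A}$, we have $\theta>0$ and $S\in\mathscr{S}$, and (iii) gives
$s_j=\theta\overline s_j$. Since $q_j$ is nondegenerate, (i) gives
$x_j-q_j=o(\tau)$. Consequently $u^{q_j,\tau}\to\bw_j$ pointwise and
$u\le C\sum_jU_{q_j,\tau}$. By Lemma \ref{conv}, $E_\tau u\to\bw$. So a
subsequence eventually lies in $\Sigma_\tau(S)$.

A solution in $\Sigma_\tau(S)$ equals $A_\tau w$ with $w\in\cB$. It is therefore
at least $c/\tau$ on $S$ and at most $C\tau$ on $\mathscr{K}\setminus S$. Hence
the alternatives exclude each other.
\end{proof}

We now compute the contribution of each $S$.

\begin{theorem}\label{local}
Let $S\in\mathscr{S}$, and let the ball $\cB$ be small enough. Then for all small
$\tau>0$,
\[
\ind(T_\tau,\Sigma_\tau(S))=(-1)^{\sharp S+\sum_{q\in S}(n-i(q))}.
\]
\end{theorem}

\begin{proof}
By commutativity (Proposition \ref{fpi}(ii)), it suffices to compute
$\ind(W_\tau,\cB)$. The limit $W_0$ has a manifold of fixed points, and we remove
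this degeneracy by adding a map of finite rank. Write $\Phi_j=\Phi_j^1$, a
continuous polynomial map on $X^k$, and define $Z_j\in X^{n+1}$ and
$\Psi:X^k\to X^k$ by
\[
Z_j=-D\bw_j,\qquad(\Psi w)_j=\Phi_j(w)\cdot Z_j .
\]
The components of $Z_j$ are the derivatives of $a_jU_{z,s}$ with respect to
$(z,\log s)$ at $z=0$, $s=\overline s_j$. Since $-DU=UF$, they correspond, after
a dilation, to the $n+1$ coordinate functions on $\sn$.

\emph{Step 1: the index of $W_0+\Psi$ at $\bw$.} By \eqref{Phi}, $\Phi(\bw)=0$,
so $\bw$ is a fixed point. Dilations conjugate $W_0'(\bw)$ to $k$ copies of
$(n-1)\cG$. By Proposition \ref{green}, $W_0'(\bw)$ has the eigenvalue $n-1$ with
multiplicity $k$ and the eigenvalue $1$ on the span $\mathcal{N}$ of the
components of the $Z_j$, each placed in the $j$th factor. The rest of its spectrum
lies in $[0,1)$.

The range of $\Psi'(\bw)$ lies in $\mathcal{N}$. So $W_0'(\bw)+\Psi'(\bw)$
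preserves $\mathcal{N}$, and it induces on $X^k/\mathcal{N}$ the same operator as
$W_0'(\bw)$. On $\mathcal{N}$, the operator
$\mathrm{id}-W_0'(\bw)-\Psi'(\bw)$ is represented by minus the Jacobian matrix of
\eqref{Phi} in the variables $(z_j,\log s_j)$. At $\bw$ this matrix is block
diagonal, with blocks
\[
-\frac{|\sn|a_j^n}{n}H_j\quad(1\le j\le k)\qquad\text{and}\qquad
\frac{|\sn|}{n(n-2)}\big(\overline\lambda_jM_{j\ell}\overline\lambda_\ell\big)_{j,\ell}.
\]
The last block is positive definite, and $\det(-H_j)$ has the sign
$(-1)^{n-i(q_j)}$. By Proposition \ref{fpi}(i), $\bw$ is an isolated fixed point
of $W_0+\Psi$, of index $(-1)^{k+\sum_j(n-i(q_j))}$.

\emph{Step 2: the choice of $\cB$.} For $b\in\mathbb{R}^{n+1}$, integration by
parts gives
\[
b\cdot\int_{\rn}\bw_j^{\,n-1}D(b\cdot Z_j)
=(n-1)\int_{\rn}\bw_j^{\,n-2}(b\cdot Z_j)^2,
\]
which is a positive definite form in $b$. Since $|DZ_j|\le CU$, we can take $\cB$
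so small that
\begin{equation}\label{pos}
K(q_j)\,b\cdot\int_{\rn}w_j^{n-1}D(b\cdot Z_j)\ge c|b|^2
\qquad\text{for all }w\in\overline\cB,
\end{equation}
and that $\bw$ is the only fixed point of $W_0+\Psi$ in $\overline\cB$.

\emph{Step 3: for small $\tau>0$ and all $t\in[0,1]$, the map $W_\tau+t\Psi$ has
no fixed point on $\partial\cB$.} Otherwise there are sequences $\tau\to0$,
$t\in[0,1]$ and $w\in\partial\cB$ with
\begin{equation}\label{hom}
w=W_\tau w+t\Psi w.
\end{equation}
By Lemma \ref{conv} and the compactness of $W_0$ and $\Psi$, we may assume that
$w\to w^*\in\partial\cB$. Applying $A_\tau$ to \eqref{hom}, we see that
$u=A_\tau w$ solves \eqref{eqg} with $K_i=K$ and
\[
g=t\sum_\ell\big(\Phi_\ell(w)\cdot Z_\ell\big)_{q_\ell,\tau}.
\]
Use Lemma \ref{multi} with $\ve=\tau$, $\theta=1$ and $x_j=q_j$. On $B_{r/\tau}$
the terms with $\ell\ne j$ contribute $O(t\tau^2)$ to $D(g^{q_j,\tau})$, because
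$Z_\ell=O(|y|^{-2})$ and $\nabla Z_\ell=O(|y|^{-3})$. With $b=\Phi_j(w^*)$ we
obtain
\[
\tau^2b+tK(q_j)\int_{\rn}(w_j^*)^{n-1}D(b\cdot Z_j)=o(\tau^2+t).
\]
Take the scalar product with $b$. By \eqref{pos},
$(\tau^2+ct)|b|^2=o(\tau^2+t)$, so $b=0$.

Thus $\Phi(w^*)=0$, and \eqref{hom} gives $w^*=W_0w^*$ in the limit. By
Proposition \ref{liou}, $w_j^*=a_jU_{z_j,s_j}$ for some $z_j$ and $s_j$. Since the
matrices $H_j$ and $M$ are invertible, \eqref{Phi} forces $z_j=0$ and
$s_j=\overline s_j$. So $w^*=\bw$, which is not on $\partial\cB$. This proves
Step 3.

By Step 3 and the uniform convergence $W_\tau\to W_0$, for small $\tau$ we have
\[
\ind(W_\tau,\cB)=\ind(W_\tau+\Psi,\cB)=\ind(W_0+\Psi,\cB).
\]
The last index was found in Step 1.
\end{proof}

\subsection{Proofs of Theorem \ref{thmB} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{blow}(iii), solutions of \eqref{eqv} can blow up only when
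$\tau\to0$. Thus, for each $\tau_0>0$, all solutions with $\tau\ge\tau_0$ satisfy
$\tau_0\le v\le C(\tau_0)$. By \eqref{minv} there are none for large $\tau$.
Homotopy invariance gives
\[
\ind(T_\tau,X_+)=0\qquad\text{for every }\tau>0.
\]

Now let $\tau>0$ be small. By the choice of $R$, the map $T_\tau$ is a contraction
of the ball $\{\max|v|\le1/R\}$ into its interior. It preserves nonnegativity, so
its fixed point is positive. Hence $\ind(T_\tau,\mathcal{U}_0)=1$. Since $T_0$ has
no fixed point on $\partial\mathcal{U}_1$, we also have
$\ind(T_\tau,\mathcal{U}_1)=\ind(T_0,\mathcal{U}_1)=\ind(T_0,X_+)$. Proposition
\ref{where}, Theorem \ref{local} and additivity now give
\[
0=1+\ind(T_0,X_+)+\sum_{S\in\mathscr{S}}(-1)^{\sharp S+\sum_{q\in S}(n-i(q))}.
\]
That is, $\ind(T_0,X_+)=\Index(K)$.

By Lemma \ref{reg}, the map $v\mapsto\cG(Kv^{n-1})$ is completely continuous from
$C^0$ to $C^1$, and from $C^1$ to $C^{2\sigma,\alpha}$. Apply Proposition
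\ref{fpi}(ii) twice, with $A$ the inclusion. It shows that the index on the cone
of positive functions is the same in these three spaces. For large $R$ the set
$\mathscr{O}_R$ contains all positive fixed points, by Theorem \ref{thmA}. So
this index is the degree in the statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $K$ is any positive Morse function. The first assertion is Theorem
\ref{blow} with $\tau=0$.

Conversely, let $\mu(M(S))=0$. For each $q\in\mathscr{K}$ choose a smooth
$\phi_q$, supported near $q$, with $\phi_q(q)=0$, $\nabla\phi_q(q)=0$ and
$\Delta_{g_0}\phi_q(q)=-K(q)^{n/(n-2)}$. For small $t=(t_q)$, the function
$K_t=K+\sum t_q\phi_q$ has the same critical points, critical values and Morse
indices as $K$. Its matrices are
$M(S')+\operatorname{diag}(t_q)_{q\in S'}$ for $S'\subset\mathscr{K}$. By the
Perron--Frobenius theorem, the least eigenvalue $\mu_{S'}(t)$ is simple and has a
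positive unit eigenvector $e$. So $\mu_{S'}$ is smooth, and its gradient
$(e_q^2)$ has support exactly $S'$. The hypersurfaces $\{\mu_{S'}=0\}$ are
therefore pairwise transversal.

Hence there are arbitrarily small $t$ that lie on $\{\mu_S=0\}$ and on none of the
others. Near such a point, \eqref{index} takes different values on the two sides
of $\{\mu_S=0\}$. As in Section \ref{secA}, a uniform upper bound for solutions
near $K_t$ would imply all the bounds of Theorem \ref{thmA}, and the degree would
be locally constant. By Theorem \ref{thmB} there is no such bound. The first
assertion, applied to $K_t$, now gives a sequence concentrating at $S$. Let
$t\to0$ and take a diagonal sequence.
\end{proof}

\appendix

\section{Appendix: quoted results}\label{appA}

The first statement is the classical formula for the Green function of
$P_\sigma$ (see \cite[Section 1.1]{JLX}), written for $2\sigma=n-2$.

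\begin{proposition}\label{green}
The operator $\cG=c(n,\sigma)P_\sigma^{-1}$ has kernel $\gamma|\xi-\eta|^{-2}$,
where $\gamma=\gamma(n)>0$ and $|\cdot|$ is the norm of $\mathbb{R}^{n+1}$. On
spherical harmonics of degree $\ell=0,1,2,\dots$ its eigenvalues are
$\binom{\ell+n-2}{\ell}^{-1}=1,\ \frac1{n-1},\ \frac2{n(n-1)},\dots$
\end{proposition}

The second is the Liouville theorem of Chen, Li and Ou \cite{CLO} and Y.Y. Li
\cite{Li3}.

\begin{proposition}\label{liou}
The positive continuous solutions of $w=\cI(w^{n-1})$ on $\rn$ are the functions
$U_{z,s}$, with $z\in\rn$ and $s>0$.
\end{proposition}

A map between Banach spaces is \emph{completely continuous} if it is continuous
and sends bounded sets to relatively compact sets. Let $T:Y\to Y$ be such a map,
and suppose that its fixed points in an open set $\mathcal{U}$ form a compact set.
Then $\ind(T,\mathcal{U})$ is defined as $\deg(\mathrm{id}-T,\mathcal{V},0)$, for
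any bounded open neighborhood $\mathcal{V}$ of that set with closure in
$\mathcal{U}$. Besides additivity, excision and homotopy invariance, we use the
Leray--Schauder formula and the commutativity property; see \cite{GD}.

\begin{proposition}\label{fpi}
(i) Suppose that $T$ is $C^1$ near a fixed point $y$ and that $1$ is not an
eigenvalue of $T'(y)$. Then $y$ is isolated and has index $(-1)^\beta$, where
$\beta$ is the total algebraic multiplicity of the eigenvalues of $T'(y)$ in
$(1,\infty)$.

(ii) Let $E:Y\to Y'$ be completely continuous, let $A:Y'\to Y$ be continuous and
affine, and let $\mathcal{U}\subset Y$ and $\mathcal{U}'\subset Y'$ be open. If
one of the following indices is defined, so is the other, and
\[
\ind\big(AE,\ \mathcal{U}\cap E^{-1}(\mathcal{U}')\big)
=\ind\big(EA,\ \mathcal{U}'\cap A^{-1}(\mathcal{U})\big).
\]
\end{proposition}

\section{Appendix: elementary facts}\label{appB}

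\begin{lemma}\label{reg}
For $f\in L^\infty(\sn)$,
\begin{equation}\label{interp}
\|\cG f\|_{L^\infty}\le C\|f\|_{L^1}^{1-2/n}\|f\|_{L^\infty}^{2/n}.
\end{equation}
For every $\beta\in(0,1)$ and every integer $j\ge0$, the operator $\cG$ is compact
from $L^\infty$ to $C^{n-3,\beta}$ and from $C^j$ to $C^{j+n-3,\beta}$.
\end{lemma}

\begin{proof}
Splitting the integral at distance $\rho$ gives
$|\cG f|\le C\rho^{n-2}\|f\|_{L^\infty}+\gamma\rho^{-2}\|f\|_{L^1}$. The choice
$\rho^n=\|f\|_{L^1}/\|f\|_{L^\infty}$ proves \eqref{interp}.

The derivatives of order $m$ of the kernel are $O(|\xi-\eta|^{-2-m})$, so we may
differentiate $n-3$ times under the integral. To compare the derivatives of order
$n-3$ at two points at a small distance $\rho$, split the integral at distance
$2\rho$ and use the bound for $m=n-2$ on the outer part. The difference is at most
$C\rho|\log\rho|\,\|f\|_{L^\infty}$. The Arzel\`a--Ascoli theorem gives the claim
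for $L^\infty$. The claim for $C^j$ follows because $\cG$ commutes with
infinitesimal rotations.
\end{proof}

\begin{lemma}
For $z\in\rn$ and $s>0$,
\begin{equation}\label{moments}
\begin{gathered}
\int_{\rn}U_{z,s}^n=|\sn|,\qquad
\int_{\rn}U_{z,s}^{n-1}=\frac{2s}\gamma=\frac{n-1}{n-2}|\sn|\,s,\\
\int_{\rn}|y-z|^2U_{z,s}^n=\frac n{n-2}|\sn|\,s^2.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
By scaling, take $z=0$ and $s=1$. The first integral is the volume of $\sn$. Next,
$U=1-\xi_{n+1}$, so $\int U^{n-1}=\int_{\sn}(1-\xi_{n+1})^{-1}$. This equals
$2/\gamma$, because $\cG1=1$ at the pole. By symmetry it also equals
\[
\int_{\sn}\frac{1}{1-\xi_{n+1}^2}
=|\sn|\,\frac{\int_0^\pi\sin^{n-3}\varphi\ud\varphi}{\int_0^\pi\sin^{n-1}\varphi\ud\varphi}
=\frac{n-1}{n-2}|\sn|.
\]
Finally, $|y|^2U^n=2U^{n-1}-U^n$.
\end{proof}

\begin{lemma}\label{matrix}
Let $M$ be a symmetric matrix with nonpositive off-diagonal entries, and let $a$
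be a vector with positive entries.
\begin{enumerate}
\item[(i)] If $M\lambda=\theta a$ and $\lambda$ has positive entries, then
$\mu(M)$ is a positive multiple of $\theta$.
\item[(ii)] If $\mu(M)>0$, then $M^{-1}a$ has positive entries.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing the entries of $x$ by their absolute values does not increase
$x\cdot Mx$. Hence $\mu(M)$ has an eigenvector $e$ with nonnegative entries, and
$\mu(M)\,e\cdot\lambda=\theta\,e\cdot a$. This proves (i). For the same reason, in
(ii) the unique minimizer $\lambda=M^{-1}a$ of $\frac12x\cdot Mx-a\cdot x$ has
nonnegative entries. Then $M_{jj}\lambda_j\ge a_j>0$.
\end{proof}

\end{document}
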